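\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BG}{\mathsf{G}}
\newcommand{\Lb}{\bar L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\title{A short proof of the uniform sine-kernel determinant\\
and prolate quantile asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_\delta(c)$ count the eigenvalues above $\delta$ of the sinc-kernel
operator on $(0,c)$, and put $\Lb=\ln((1-\delta)/\delta)$. We give a short
proof of Azimifard's tail-side quantile formula
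\[
 N_\delta(c)=c+\pi^{-2}\Lb\ln(4\pi^2c/|\Lb|)+O(\ln c+|\Lb|)
\]
and of the growing-parameter determinant asymptotic behind it. The original
proof uses Riemann--Hilbert steepest descent and covers $6\le\Lb\le A\ln c$.
Ours covers $|\Lb|\le c$, with an absolute constant. We show that the
remainder in the Basor--Widom formula for $\ln\det(I+(e^{2\omega}-1)K_s)$ is
at most $(\omega^2+|\omega|^3)/s$ whenever $|\omega|<\pi s/4$. This follows
from a classical system of ordinary differential equations, which we derive,
by a monotonicity argument and one integration by parts. Three values of the
determinant then locate the eigenvalue count. The only determinant asymptotic
we quote is the fixed-$\omega$ limit, which the original proof also uses.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}\label{sec:intro}

\subsection{The problem}

For $c>0$ let $S_c$ be the integral operator on $L^2(0,c)$ with kernel
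$\sin\pi(x-y)/(\pi(x-y))$. Its eigenvalues $\lambda_n(c)$ lie in $(0,1)$ and
sum to $c$ \cite{SP}. For $0<\delta<1$ and $x\in\R$ put
\[
 N_\delta(c)=\#\{n:\lambda_n(c)>\delta\},\qquad
 \Lb=\ln\frac{1-\delta}{\delta},\qquad
 \Phi_c(x)=\frac{x}{\pi^2}\ln\frac{4\pi^2c}{|x|},
\]
with $\Phi_c(0)=0$. Thresholds with $\Lb>0$ form the \emph{tail side} and
those with $\Lb<0$ the \emph{head side}. The problem is to estimate
$N_\delta(c)$ when $\delta$ depends on $c$.

For fixed $\delta$, the law $N_\delta(c)=c+\pi^{-2}\Lb\ln c+o(\ln c)$ was
found by Slepian \cite{Slepian} and proved by Landau and Widom \cite{LW}.
Upper bounds for moving thresholds were obtained by Osipov \cite{Osipov} and
by Karnik, Romberg and Davenport \cite{KRD}, among others. Kulikov and
Dam Larsen \cite{KDL} determined the order of $N_\delta-N_{1/2}$ for $\delta$
below a fixed negative power of $c$. Azimifard \cite[Thm.~1.2]{Az} then proved
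\begin{equation}\label{eq:Az}
 N_\delta(c)=c+\Phi_c(\Lb)+O_A(\ln c+\Lb)
 \qquad(c\ge c_A,\quad 6\le\Lb\le A\ln c)
\end{equation}
for each fixed $A>0$. Most of the work there is a nonlinear steepest-descent
analysis of a Fredholm determinant, with confluent hypergeometric
parametrices on shrinking disks. We replace that analysis by an elementary
real-variable argument.

\subsection{Main results: the quantile theorem and its consequences}

\begin{theorem}[quantile theorem; proved in \S\ref{sec:quantile}]
\label{thm:main}
There is an absolute constant $C$ such that, whenever $c\ge10$ and
$|\Lb|\le c$,
\[
 \bigl|N_\delta(c)-c-\Phi_c(\Lb)\bigr|\le C\,(\ln c+|\Lb|).
\]
\end{theorem}

Since $A\ln c\le c$ for large $c$, this contains \eqref{eq:Az}. At negative
$\Lb$ it also contains the head-side theorem \cite[Thm.~1.8]{Az}.

For $0<\delta<\frac12$ write $D(\delta,c)=N_\delta(c)-N_{1/2}(c)$ and
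$\Lambda_\delta(c)=N_\delta(c)-N_{1-\delta}(c)$ for the numbers of
eigenvalues in $(\delta,\frac12]$ and in $(\delta,1-\delta]$.

\begin{corollary}[lower half and full plunge; proved in \S\ref{sec:quantile}]
\label{cor:plunge}
For $c\ge10$ and $0<\Lb\le c$,
\[
 D(\delta,c)=\Phi_c(\Lb)+O(\ln c+\Lb),\qquad
 \Lambda_\delta(c)=2\Phi_c(\Lb)+O(\ln c+\Lb).
\]
The errors are $o(\Phi_c(\Lb))$ if $\Lb\to\infty$ and $\Lb=o(c)$. Moreover,
there are $\kappa,\delta_0,c_0>0$ such that, with $L=\ln(1/\delta)$,
\begin{equation}\label{eq:bridge}
 D(\delta,c)\ge\kappa L\ln(4c/L)\qquad(c\ge c_0,\quad0<\delta\le\delta_0).
\end{equation}
\end{corollary}

Inequality \eqref{eq:bridge} answers the bridge problem
\cite[Problem~1.1]{Az}. The solution in \cite{Az} relies on \cite{KDL} for the
smaller thresholds, whereas Theorem~\ref{thm:main} suffices here.

\subsection{Supporting result: the signed determinant theorem}

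Let $K_s$ be the operator on $L^2(-s,s)$ with kernel $k(x-y)$, where
$k(x)=\sin x/(\pi x)$. With $\BG$ the Barnes function, put, for $\omega\in\R$,
\[
 \cD(s,\omega)=\det\bigl(I+(e^{2\omega}-1)K_s\bigr),\qquad
 B(\omega)=2\ln\bigl[\BG(1+i\omega/\pi)\,\BG(1-i\omega/\pi)\bigr],
\]
and define the remainder $\cE$ by
\begin{equation}\label{eq:det}
 \ln\cD(s,\omega)=\frac{4\omega s}{\pi}+\frac{2\omega^2}{\pi^2}\ln(4s)
 +B(\omega)+\cE(s,\omega).
\end{equation}

\begin{theorem}[signed determinant asymptotic; proved in \S\ref{sec:det}]
\label{thm:det}
For all $s>0$ and all real $\omega$ with $|\omega|<\pi s/4$,
\[
 |\cE(s,\omega)|\le\frac{\omega^2+|\omega|^3}{s}.
\]
\end{theorem}

This contains \cite[Thm.~8.1]{Az}, which gives
$\cE=O_A((1+\omega)^4s^{-1}\ln^2s)$ for $s\ge s_A$ and $0\le\omega\le A\ln s$.
It also contains the theorem of Bothner, Deift, Its and Krasovsky
\cite[Thm.~1.2]{BDIK2}, which gives $\cE=O((|\omega|+|\omega|^3)/s)$ for large
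$s$ and $-s^{1/3}<\omega\le0$. For negative $\omega$ of order $s$, much finer
asymptotics are in \cite{BDIK1}.

\begin{remark}[sources of the ideas]
The differential equations of Lemma~\ref{lem:ode} are a form of the
Painlev\'e~V system of Jimbo, Miwa, M\^ori and Sato \cite{JMMS}; see \cite{VA}
for a recent account. Our derivation follows Tracy and Widom \cite[\S VI]{TW},
who build on \cite{IIKS,Mehta,Dyson}. The behaviour of these equations at
infinity is classical for fixed $\omega$; see, for example, \cite{MT}.
Estimating $\partial_s\ln\cD$ and taking the integration constant from the
fixed-parameter limit is the plan of both \cite{BDIK2} and \cite{Az}. The use
of the determinant as a logistically smoothed count is taken from \cite{Az}.

Two steps make the present proof short. Concavity of $\ln\cD$ in $s$ turns the
fixed-parameter limit into a bound uniform in $\omega$ (Lemma~\ref{lem:amp}),
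after which ordinary averaging applies. A pointwise inequality
(Lemma~\ref{lem:conv}) then removes the smoothing, with no separate density or
tail estimates.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:setting} states the external input, and
Section~\ref{sec:barnes} differentiates the Barnes term.
Section~\ref{sec:conv} bounds the count by values of the determinant.
Section~\ref{sec:det} proves Theorem~\ref{thm:det} and uses only
Section~\ref{sec:setting}. Section~\ref{sec:quantile} combines these pieces.
No result of \cite{Az} is used.

\section{Setting, dictionary, and external result}\label{sec:setting}

Constants in $O(\cdot)$ are absolute unless a subscript is shown, and
$x\ln|x|$ means $0$ at $x=0$. The substitution $x\mapsto\pi(x-c/2)$ shows that
$S_c$ is unitarily equivalent to $K_{\pi c/2}$. The dilation $x\mapsto x/s$
carries $K_s$ to the operator on $L^2(-1,1)$ with kernel
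$\sin s(x-y)/(\pi(x-y))$, which is the normalization of \cite{Az,BDIK2}.
Since $0\le K_s\le I$, the operator $I+(e^{2\omega}-1)K_s$ is positive and
invertible for every real $\omega$. In particular $\cD(s,\omega)>0$.

\begin{theorem}[Basor--Widom \cite{BW}]\label{thm:BW}
For each fixed $\omega\in\R$, $\cE(s,\omega)\to0$ as $s\to\infty$.
\end{theorem}

Another proof is due to Budylin and Buslaev \cite{BB}. For a statement in this
normalization, valid for both signs of $\omega$, see
\cite[eq.~(1.4) and Thm.~1.1]{Charlier} with $m=1$, $r=s$, $x_0=-1$, $x_1=1$
and $u_1=2\omega$. We assume no rate of convergence and no uniformity in
$\omega$.

\section{The Barnes term}\label{sec:barnes}

\begin{lemma}[Barnes derivative]\label{lem:barnes}
For all real $\omega$,
$\displaystyle B'(\omega)=\frac{4\omega}{\pi^2}\ln\frac{e\pi}{|\omega|}+O(1)$.
\end{lemma}

\begin{proof}
Let $\psi=\Gamma'/\Gamma$ and $y=\omega/\pi$, so that
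$B(\omega)=4\re\ln\BG(1+iy)$. Differentiating \cite[eq.~5.17.4]{NIST} gives
$\frac{d}{dz}\ln\BG(1+z)=\frac12\ln2\pi-\frac12-z+z\psi(1+z)$. Hence
\[
 B'(\omega)=\frac{4y}{\pi}\bigl(1-\re\psi(1+iy)\bigr).
\]
The function $y\,(\re\psi(1+iy)-\ln|y|)$ is continuous on $\R$. It is bounded
because $\psi(z)=\ln z+O(1/|z|)$ for $\re z\ge1$ \cite[eq.~5.11.2]{NIST}.
\end{proof}

\section{The smoothed count and the conversion lemma}\label{sec:conv}

For $u\in\R$ put
\[
 F_c(u)=\sum_n\ln\bigl(1+(e^u-1)\lambda_n(c)\bigr)=\ln\cD(\pi c/2,\,u/2).
\]
The series converges absolutely. Its difference quotients serve as smoothed
counts.

\begin{lemma}[conversion]\label{lem:conv}
Let $u=\Lb$ and $h\ge4$, and put
\[
 M_+=\frac{F_c(u+h)-F_c(u)}{h},\qquad M_-=\frac{F_c(u)-F_c(u-h)}{h}.
\]
Then $2M_--M_+\le N_\delta(c)\le2M_+-M_-$.
\end{lemma}

\begin{proof}
Let $x_n=u+\ln(\lambda_n/(1-\lambda_n))$. Then $\lambda_n>\delta$ exactly when
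$x_n>0$, and $1+(e^{u+t}-1)\lambda_n=(1-\lambda_n)(1+e^{x_n+t})$. Therefore
$M_\pm=\sum_np_\pm(x_n)$, where
\[
 p_+(x)=\frac1h\int_x^{x+h}\sigma(t)\,dt,\qquad
 p_-(x)=\frac1h\int_{x-h}^{x}\sigma(t)\,dt,\qquad
 \sigma(t)=\frac{e^t}{1+e^t}.
\]
For $x\le0$ we have $0\le p_-(x)\le e^x/h\le e^x/4$ and
$p_+(x)\ge\sigma(x)\ge e^x/2$. Thus
\[
 2p_-(x)-p_+(x)\le\mathbf 1_{\{x>0\}}\le2p_+(x)-p_-(x)
\]
for $x\le0$. The symmetry $p_\pm(x)=1-p_\mp(-x)$ gives the same inequalities
for $x>0$. Now sum over $x=x_n$.
\end{proof}

\section{Signed determinant asymptotics}\label{sec:det}

Since $\cE(s,0)=0$, we fix $\omega\ne0$ throughout this section and write
\[
 a=\frac{2\omega}{\pi},\qquad b=e^{2\omega}-1,\qquad
 H(s)=\partial_s\ln\cD(s,\omega).
\]
A prime denotes $d/ds$. The hypothesis of Theorem~\ref{thm:det} reads
$s>2|a|$, and our task is to bound
\begin{equation}\label{eq:Eprime}
 \cE'=H-2a-\frac{a^2}{2s}.
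\end{equation}

\subsection{The endpoint system}

The operator $T=I+bK_s$ is real, symmetric and invertible, and it commutes
with the reflection $x\mapsto-x$. The operator $I-T^{-1}=bT^{-1}K_s$ has the
continuous kernel $R(\cdot,y)=bT^{-1}k(\cdot-y)$. Let $Q=T^{-1}e^{ix}$, that
is,
\begin{equation}\label{eq:Q}
 Q(x)+b\int_{-s}^sk(x-y)Q(y)\,dy=e^{ix}.
\end{equation}
After dilation to $[-1,1]$, $T$ is a smooth family of invertible operators on
$C[-1,1]$. Hence \eqref{eq:Q} defines $Q$ as a smooth function of
$(x,s)\in\R\times(0,\infty)$. By symmetry $Q(-x)=\overline{Q(x)}$. Let
$q=q(s)$ be the value of $Q$ at $x=s$, and define real functions $X,Y,\rho$ of
$s$ by
\[
 X+iY=\frac b\pi\,q^2,\qquad \rho=\frac b\pi\,|q|^2 .
\]
Thus $X^2+Y^2=\rho^2$ and $a\rho\ge0$.

\begin{lemma}[endpoint system]\label{lem:ode}
For $s>0$,
\begin{gather}
 X'=-2Y-\frac{2\rho Y}{s},\qquad Y'=2X,\qquad\rho'=-\frac{2XY}{s},
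 \label{eq:ode}\\
 H=2\rho+\frac{Y^2}{s},\qquad H'=-\frac{Y^2}{s^2}.\label{eq:H}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the resolvent kernel.} Let $x$ also denote multiplication by the
variable. The commutator $[x,T]$ has kernel
$\frac b\pi(\sin x\cos y-\cos x\sin y)$, and
$[x,I-T^{-1}]=T^{-1}[x,T]T^{-1}$. Since $T^{-1}\cos=\re Q$ and
$T^{-1}\sin=\im Q$, we obtain
\begin{equation}\label{eq:R}
 (x-y)R(x,y)=\frac b\pi\im\bigl(Q(x)\overline{Q(y)}\bigr).
\end{equation}
In particular $R(s,-s)=Y/(2s)$.

\emph{Step 2: the derivatives of $Q$.} Differentiate \eqref{eq:Q} in $s$ and
in $x$, integrating by parts in the second case:
\begin{align*}
 T\partial_sQ&=-b\,k(x-s)\,q-b\,k(x+s)\,\bar q,\\
 T\partial_xQ&=ie^{ix}+b\,k(x-s)\,q-b\,k(x+s)\,\bar q.
\end{align*}
Applying $T^{-1}$ gives
\begin{equation}\label{eq:dQ}
 \partial_sQ=-R(x,s)q-R(x,-s)\bar q,\qquad
 \partial_xQ=iQ+R(x,s)q-R(x,-s)\bar q.
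\end{equation}
Adding these at $x=s$, we find $q'=iq-(Y/s)\bar q$. Consequently
\[
 (X+iY)'=\frac{2b}{\pi}qq'=2i(X+iY)-\frac{2\rho Y}{s},\qquad
 \rho'=\frac{2b}{\pi}\re(\bar qq')=-\frac{2XY}{s},
\]
which is \eqref{eq:ode}.

\emph{Step 3: the derivative of the determinant.} Fredholm's formulas for the
determinant and the resolvent kernel are
\begin{align*}
 \cD&=\sum_{n\ge0}\frac{b^n}{n!}\int_{[-s,s]^n}
   \det[k(x_i-x_j)]_{i,j=1}^n\,dx_1\cdots dx_n,\\
 \cD\,R(x_0,x_0)&=\sum_{n\ge0}\frac{b^{n+1}}{n!}\int_{[-s,s]^n}
   \det[k(x_i-x_j)]_{i,j=0}^n\,dx_1\cdots dx_n.
\end{align*}
By Hadamard's inequality the first series may be differentiated term by term.
Comparison with the second gives $H=R(s,s)+R(-s,-s)=2R(s,s)$. Next,
differentiate \eqref{eq:R} in $x$ at $x=y=s$ and use \eqref{eq:dQ}:
\[
 R(s,s)=\frac b\pi\im\bigl(\bar q\,\partial_xQ|_{x=s}\bigr)
 =\rho+R(s,-s)\,Y=\rho+\frac{Y^2}{2s}.
\]
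This is the first identity in \eqref{eq:H}. The second follows from it,
because $2\rho'+2YY'/s=0$ by \eqref{eq:ode}.
\end{proof}

\subsection{The uniform amplitude bound}

By \eqref{eq:H}, $H$ is nonincreasing. By Theorem~\ref{thm:BW},
$s^{-1}\int_1^sH(t)\,dt\to2a$. Hence $H$ decreases to $2a$, and
\begin{equation}\label{eq:Hint}
 H(s)-2a=\int_s^\infty\frac{Y(t)^2}{t^2}\,dt\ge0\qquad(s>0).
\end{equation}
The next lemma is the source of all uniformity in $\omega$. The tail side
needs only its first case.

\begin{lemma}[amplitude bound]\label{lem:amp}
If $s>2|a|$, then $|\rho(s)|\le2|a|$.
\end{lemma}

\begin{proof}
\emph{Case $a>0$.} Here $H\ge2a>0$ and $|Y|\le\rho\le H/2$, so
\[
 \Bigl(\frac1H\Bigr)'=\frac{Y^2}{s^2H^2}\le\frac1{4s^2}.
\]
Integration over $(s,\infty)$ gives $1/H(s)\ge1/(2a)-1/(4s)\ge1/(4a)$.
Therefore $0\le\rho\le H/2\le2a$.

\emph{Case $a<0$.} Now $\rho\le0$, and \eqref{eq:H} and \eqref{eq:Hint} give
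\begin{equation}\label{eq:barrier}
 2|\rho|=-H+Y^2/s\le2|a|+\rho^2/s.
\end{equation}
This rules out $|\rho(s)|=s$ when $s>2|a|$, so $|\rho(s)|-s$ has constant sign
on that half-line. If the sign were positive, \eqref{eq:H} would give
$(sH)'=2\rho<-2s$ and hence $H\to-\infty$, contrary to \eqref{eq:Hint}. Thus
$|\rho|<s$, and \eqref{eq:barrier} yields $2|\rho|\le2|a|+|\rho|$.
\end{proof}

\subsection{From the amplitude to the determinant}

By \eqref{eq:ode} the point $(X,Y)$ nearly rotates at constant speed, which
suggests replacing $Y^2$ in \eqref{eq:Hint} by $\rho^2/2$. An exact identity
justifies this.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
All estimates below hold on the whole half-line $s>2|a|$. There
Lemma~\ref{lem:amp} gives $Y^2\le4a^2$ and $|XY|\le\rho^2/2\le2a^2$.

\emph{Step 1: $\rho$ is close to $a$.} By \eqref{eq:Hint}, both $H-2a$ and
$Y^2/s$ lie in $[0,4a^2/s]$. Their difference is $2(\rho-a)$ by \eqref{eq:H}.
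Hence $|\rho-a|\le2a^2/s$ and $|\rho^2-a^2|\le6|a|^3/s$.

\emph{Step 2: averaging.} From \eqref{eq:ode} and $X^2=\rho^2-Y^2$ we get
$(XY)'=2\rho^2-4Y^2-2\rho Y^2/s$. Thus
\begin{equation}\label{eq:avg}
 Y^2=\frac{a^2}{2}-\frac{(XY)'}{4}+r,\qquad
 r=\frac{\rho^2-a^2}{2}-\frac{\rho Y^2}{2s},\qquad|r|\le\frac{7|a|^3}{s}.
\end{equation}
An integration by parts shows that
\[
 \Bigl|\int_s^\infty\frac{(XY)'(t)}{t^2}\,dt\Bigr|
 =\Bigl|-\frac{(XY)(s)}{s^2}+2\int_s^\infty\frac{(XY)(t)}{t^3}\,dt\Bigr|
 \le\frac{4a^2}{s^2}.
\]
Inserting \eqref{eq:avg} into \eqref{eq:Hint} and recalling
\eqref{eq:Eprime}, we obtain
\[
 |\cE'|=\Bigl|H-2a-\frac{a^2}{2s}\Bigr|\le\frac{a^2+\frac72|a|^3}{s^2}.
\]

\emph{Step 3: integration.} The parameter $\omega$ is fixed, so
$\cE(t,\omega)\to0$ as $t\to\infty$ by Theorem~\ref{thm:BW}. Integrating the
last bound over $(s,\infty)$ gives
\[
 |\cE(s,\omega)|\le\frac1s\Bigl(\frac{4\omega^2}{\pi^2}
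 +\frac{28|\omega|^3}{\pi^3}\Bigr)\le\frac{\omega^2+|\omega|^3}{s}.\qedhere
\]
\end{proof}

\section{Quantiles and the plunge counts}\label{sec:quantile}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the expansion in the variable $c$.} Put
\[
 P(t)=ct+\frac{t^2}{2\pi^2}\ln(2\pi c)+B(t/2),\qquad
 \Psi(t)=\frac{t}{\pi^2}\ln\frac{4\pi^2ec}{|t|}=\Phi_c(t)+\frac t{\pi^2}.
\]
Theorem~\ref{thm:det} with $s=\pi c/2$, $\omega=t/2$ and
Lemma~\ref{lem:barnes} give, for $|t|<\pi^2c/4$,
\begin{equation}\label{eq:FP}
 |F_c(t)-P(t)|\le\frac{t^2+|t|^3}{c},\qquad P'(t)=c+\Psi(t)+O(1).
\end{equation}

\emph{Step 2: the difference quotients.} Let $u=\Lb$ and $4\le h\le c+4$.
Since $c\ge10$, we have $h\le1.4c$ and $|u|+h\le2.4c<\pi^2c/4$. So
\eqref{eq:FP} holds on $[u-h,u+h]$. The derivative
$\Psi'(t)=\pi^{-2}\ln(4\pi^2c/|t|)$ is positive there and decreases with
$|t|$. Hence, for $|t-u|\le h$,
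\[
 |\Psi(t)-\Psi(u)|\le\int_{-h/2}^{h/2}\Psi'=2\Psi(h/2)
 =O\Bigl(h\ln\frac{3c}{h}\Bigr).
\]
Replacing $F_c$ by $P$ changes $M_\pm$ by
$O((|u|+h)^3/(ch))=O(|u|^3/(ch)+h)$. The difference quotients of $P$ are
averages of $P'$. Therefore $M_+$ and $M_-$ both satisfy the following
estimate, and by Lemma~\ref{lem:conv} so does the count:
\begin{equation}\label{eq:Nh}
 N_\delta(c)=c+\Psi(u)+O\Bigl(h\ln\frac{3c}{h}+\frac{|u|^3}{ch}\Bigr).
\end{equation}

\emph{Step 3: the choice of $h$.} Take $h=4+u^2/c$, which is allowed because
$|u|\le c$. Then $|u|^3/(ch)\le|u|$, and
\[
 h\ln\frac{3c}{h}\le4\ln c+\frac{u^2}{c}\ln\frac{3c^2}{u^2}\le4\ln c+2|u|,
\]
since $x\ln(3/x^2)\le2$ for $0\le x\le1$. As $\Psi(u)=\Phi_c(u)+O(|u|)$, the
theorem follows.
\end{proof}

\begin{remark}[the linear term]
The fixed step $h=4$ is already enough for \eqref{eq:Az}. With it,
\eqref{eq:Nh} gives the sharper formula
$N_\delta(c)=c+\Phi_c(\Lb)+\Lb/\pi^2+O(\ln c)$ for $|\Lb|\le c^{1/3}$.
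\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:plunge}]
The function $\Phi_c$ is odd, so the two formulas follow from
Theorem~\ref{thm:main} at the thresholds $\delta$, $\frac12$ and $1-\delta$.
Put $\ell=\ln(4\pi^2c/\Lb)$. Then $\Phi_c(\Lb)=\Lb\ell/\pi^2$ and
$\ln c\le\ell+\Lb$. The relative errors are thus $O(1/\Lb+1/\ell)$, which
proves the second assertion.

In particular, there are $L_0\ge1$ and $\eta\in(0,1)$ such that
$D(\delta,c)\ge\frac12\Phi_c(\Lb)$ for $L_0\le\Lb\le\eta c$. On this range
$\Lb\le L\le2\Lb$, so $L\ln(4c/L)\le2\Lb\ell\le4\pi^2D(\delta,c)$. If
$\Lb>\eta c\ge L_0$, monotonicity in $\delta$ gives
$D(\delta,c)\ge\frac12\Phi_c(\eta c)=\frac12\Phi_1(\eta)\,c$, while
$L\ln(4c/L)\le4c/e$. The two cases together prove \eqref{eq:bridge}.
\end{proof}

\section{Summary of parameter ranges}

\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Formula & Earlier statement & Range proved here\\
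\midrule
Quantiles, tail side & $6\le\Lb\le A\ln c$ \cite{Az} & $0\le\Lb\le c$\\
Quantiles, head side & $6\le-\Lb\le c^{1/3}$ \cite{Az} & $0\le-\Lb\le c$\\
Determinant, tail side & $0\le\omega\le A\ln s$ \cite{Az}
 & $0\le\omega<\pi s/4$\\
Determinant, head side & $0\le-\omega<s^{1/3}$ \cite{BDIK2}
 & $0\le-\omega<\pi s/4$\\
\bottomrule
\end{tabular}
\end{center}

\section{Conclusion}

The coupling $e^{2\omega}-1$ may be exponentially large, but it does not appear
in the system \eqref{eq:ode}--\eqref{eq:H}. It enters the estimates only
through the limit $H(\infty)=4\omega/\pi$. This is why every bound is
polynomial in $\omega$, and why no exponential factors have to be tracked or
cancelled.

The method takes the constant $B(\omega)$ from Theorem~\ref{thm:BW} and does
not evaluate it afresh. Also, when $|\Lb|$ is bounded or comparable to $c$,
the error in Theorem~\ref{thm:main} is not of smaller order than
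$\Phi_c(\Lb)$, and we claim no relative asymptotic in those two regimes.

\end{document}
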